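\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Counterexamples to the Tilting Module Conjecture]{Counterexamples to Donkin's Tilting Module Conjecture: A Short Proof}
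\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendel, Nakano, Pillen and Sobaje proved that for every irreducible root system other than $\mathrm{A}_n$ and $\mathrm{B}_2$ there is a characteristic in which Donkin's Tilting Module Conjecture fails and Jantzen's question on $p$-filtrations has a negative answer. We give a short proof of their theorem. One obstruction refutes both statements at once, and it is constructed by hand, without $G_1$-cohomology or computer calculations. The argument for type $\mathrm{C}_3$ in characteristic $3$ applies unchanged to type $\mathrm{C}_p$ in any odd characteristic $p$, so there are counterexamples for every prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Two problems relate the representations of $G$ to those of its Frobenius kernels. Jantzen's Question (JQ), raised in \cite{Jan80}, asks whether every induced module has a good $p$-filtration. Donkin's Tilting Module Conjecture (TMC) \cite{Don93} predicts that the projective indecomposable modules for a Frobenius kernel are restrictions of tilting modules. Both are stated in Section~\ref{S:conj}. The TMC is true when $p\geq 2h-4$, where $h$ is the Coxeter number \cite{BNPS24b}, and for all primes in types $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ and $\mathrm{B}_2$ \cite{BNPS22}.

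Bendel, Nakano, Pillen and Sobaje showed in \cite{BNPS20} that both statements fail for $\mathrm{G}_2$ in characteristic $2$. That example has since been examined closely in \cite{Dot26} and \cite{DG26}. In \cite{BNPS24a} the same four authors found counterexamples in all types except $\mathrm{A}_n$ and $\mathrm{B}_2$. Their proof combines computer-assisted calculations of Jantzen filtrations, the $\Ext^1_{G_1}$-computations of \cite{Jan91} and \cite{DS96}, and separate reductions to Levi subgroups for JQ and for the TMC.

\subsection{}\label{S:main} The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem 1.2.1]{BNPS24a}.

\begin{theorem}\label{T:main}
Let $\Phi$ be an irreducible root system that is not of type $\mathrm{A}_n$ or $\mathrm{B}_2$. There is a prime $p$ such that, for the simple, simply connected group of type $\Phi$ in characteristic $p$, Jantzen's Question has a negative answer and the Tilting Module Conjecture is false. This happens, already for the first Frobenius kernel, in each of the following cases:
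\begin{itemize}
\item $\Phi=\mathrm{B}_n$ with $n\geq 3$, and $p=2$;
\item $\Phi=\mathrm{C}_n$ with $n\geq 3$, and $p$ any odd prime with $p\leq n$;
\item $\Phi=\mathrm{D}_n$ with $n\geq 4$, and $p=2$;
\item $\Phi=\mathrm{E}_6$, $\mathrm{E}_7$ or $\mathrm{E}_8$, and $p=2$;
\item $\Phi=\mathrm{F}_4$, and $p=2$ or $3$;
\item $\Phi=\mathrm{G}_2$, and $p=2$.
\end{itemize}
\end{theorem}

In type $\mathrm{C}_n$ the list in \cite{BNPS24a} has only $p=3$, and the case of $\mathrm{C}_p$ in characteristic $p$ is predicted there. The recent survey \cite{BNPS26} records the same list. As far as we know, the examples with $p\geq 5$ are new.

The idea of the proof is as follows. Fix a restricted weight $\si$. Either JQ or the TMC would allow us to discard all composition factors of a Weyl module except those of the form $L(\si)\otimes L(\ga)^{(1)}$, and to assemble the modules $L(\ga)$ into a module with a Weyl filtration. Suppose that some submodule has just one factor of this form, say $L(\si)\otimes L(\om)^{(1)}$. Then $L(\om)$ must embed in a Weyl module of small highest weight. We take $\om$ to be the highest short root, find the submodule inside a tensor product of tilting modules, and check that no such embedding exists.

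Several of the ingredients come from earlier work. That the TMC preserves filtrations in this way is due to Kildetoft and Nakano \cite[Theorem 9.2.3]{KN15}. The tactic of forcing a simple module into the socle of a small Weyl module is taken from \cite[Section 3]{BNPS24a}, where it is applied to $\Ext^1_{G_1}$-groups to refute the TMC. So is the use of two weights that differ by a simple root, which goes back to \cite{Jan91}. Truncation to Levi subgroups was used for these problems in \cite{Don93} and \cite{BNPS24a}. What we add is a criterion that handles JQ, the TMC and the Levi reduction together, and direct constructions that satisfy it. No result of \cite{BNPS20}, \cite{BNPS24a} or \cite{KN15} is assumed.

Section 2 collects the standard facts that we use. The criterion is proved in Section 3, and it is verified for $\mathrm{G}_2$, $\mathrm{B}_3$, $\mathrm{D}_4$ and $\mathrm{C}_p$ in Section 4. Section 5 deduces the main theorem, and Section 6 raises two questions.

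\section{Preliminaries}

\subsection{Notation} We use the conventions of \cite{Jan03} and Bourbaki's numbering of the simple roots $\al_i$ and fundamental weights $\om_i$. The sets of weights, dominant weights and $p^r$-restricted weights are $X$, $X^+$ and $X_r$. The Weyl group is $W$, its longest element is $w_0$, and $\rho=\sum_i\om_i$. We write $\xi\leq\eta$ if $\eta-\xi$ is a sum of simple roots. The weights $\xi$ and $\eta$ are \emph{linked} if $\xi+\rho\in W(\eta+\rho)+p\ZZ\Phi$.

All modules are finite-dimensional. For $\eta\in X^+$, the simple, Weyl, induced and indecomposable tilting modules of highest weight $\eta$ are $L(\eta)$, $\Delta(\eta)$, $\nabla(\eta)$ and $T(\eta)$. The Weyl character of $\xi\in X$ is $\chi(\xi)$, and $\St=L((p-1)\rho)$. Composition multiplicities are written $[N:L(\eta)]$, and multiplicities in a good filtration are written $(N:\nabla(\eta))$. The superscript $(r)$ denotes the $r$th Frobenius twist, and $(-1)$ untwists a module on which the Frobenius kernel $G_1$ acts trivially.

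\subsection{Representations}\label{S:reps} The following facts are in \cite[Part II]{Jan03}, at the places indicated.

\begin{itemize}
\item[(i)] Having a good filtration, or a Weyl filtration, passes to tensor products and direct summands. If $N$ has a good filtration, then $\dim\Hom_G(\Delta(\eta),N)=(N:\nabla(\eta))$. A tilting module with highest weight $\eta$ has $T(\eta)$ as a summand. The module $\Delta(\eta+\xi)$ embeds in $\Delta(\eta)\otimes\Delta(\xi)$. (4.16, 4.21, E.6, 14.20.)

\item[(ii)] One has $\chi(\eta)\ch N=\sum_\xi(\dim N_\xi)\chi(\eta+\xi)$ and $\chi(w\cdot\xi)=\operatorname{sgn}(w)\chi(\xi)$. In particular, $\chi(\xi)=0$ if $\langle\xi,\al_i^\vee\rangle=-1$ for some $i$. (5.8, 5.9.)

\item[(iii)] The highest weights of the composition factors of an indecomposable module are linked. If $\xi\not>\eta$, then both $\Ext^1_G(L(\eta),L(\xi))$ and $\Ext^1_G(L(\xi),L(\eta))$ are isomorphic to $\Hom_G(\rad\Delta(\eta),L(\xi))$. (6.17, 2.12, 2.14.)

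\item[(iv)] The $L(\si)$ with $\si\in X_1$ are the distinct simple $G_1$-modules, and $L(\si+p\ga)\cong L(\si)\otimes L(\ga)^{(1)}$ for $\ga\in X^+$. The module $\St$ is tilting, and it is projective over $G_1$. Moreover, $\Delta((p-1)\rho+p\ga)\cong\St\otimes\Delta(\ga)^{(1)}$. (3.15--3.19, 10.2.)

\item[(v)] Put $s_{\be,mp}\cdot\eta=\eta-(\langle\eta+\rho,\be^\vee\rangle-mp)\be$, and let $\nu_p$ be the $p$-adic valuation. Then Jantzen's sum
$$\sum_{\be\in\Phi^+}\ \sum_{0<mp<\langle\eta+\rho,\be^\vee\rangle}\nu_p(mp)\,\chi(s_{\be,mp}\cdot\eta)$$
is the character of a module that has the same set of composition factors as $\rad\Delta(\eta)$. (8.19.)
\end{itemize}

\subsection{Jantzen's Question and the Tilting Module Conjecture}\label{S:conj} A \emph{good $(p,r)$-filtration} is a filtration with sections $L(\si)\otimes\nabla(\ga)^{(r)}$, where $\si\in X_r$ and $\ga\in X^+$. For $r=1$ it is called a \emph{good $p$-filtration}. Let $\widehat{Q}_r(\si)$ be the projective cover of $L(\si)$ over $G_rT$, where $T$ is the maximal torus. It is also the projective cover over $G_r$.

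\begin{quest}[Jantzen]
Does every $\nabla(\eta)$ with $\eta\in X^+$ have a good $(p,r)$-filtration?
\end{quest}

\begin{conj}[Donkin]
For every $\si\in X_r$, the restriction of $T(2(p^r-1)\rho+w_0\si)$ to $G_rT$ is isomorphic to $\widehat{Q}_r(\si)$.
\end{conj}

From now on $r=1$.

\subsection{Levi Subgroups}\label{S:Levi} Let $J$ be a set of simple roots, and let $H$ be the derived group of the corresponding Levi subgroup. It is simply connected. The restriction of weights to $H$, written $\xi\mapsto\bar\xi$, is injective on every coset of $\ZZ J$. For a $G$-module $Y$ put
$$Y^{[\xi]}=\bigoplus_{\zeta\in\xi+\ZZ J}Y_\zeta.$$
This is an exact functor to $H$-modules. By \cite[II.2.11, II.5.21]{Jan03},
$$L(\ga)^{[\xi]}\cong L_H(\bar\ga)\quad\text{and}\quad\Delta(\ga)^{[\xi]}\cong\Delta_H(\bar\ga)\qquad\text{if }\ga\in X^+\cap(\xi+\ZZ J).$$
Suppose instead that $\ga\notin\xi+\ZZ J$, and that some positive multiple of $\ga-\xi$ lies below an element of $\ZZ J$. Then both truncations are zero. Indeed, if $\Delta(\ga)$ had a weight in $\xi+\ZZ J$, then $\ga-\xi$ would lie in $\ZZ\Phi$, and its coefficients at the simple roots outside $J$ would be both $\geq 0$ and $\leq 0$.

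\section{Using Submodules to Generate Counterexamples}

\subsection{A Common Consequence}

\begin{prop}\label{P:extract}
Let $\si\in X_1$ and $\eta\in X^+$, and let $M$ be a submodule of $N=\Delta(\eta)$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\nabla(\eta)$ has a good $p$-filtration;
\item[(b)] $Q=T(2(p-1)\rho+w_0\si)$ is the projective cover of $L(\si)$ over $G_1$.
\end{itemize}
Then there are $G$-modules $M'\subseteq N'$ such that $N'$ has a Weyl filtration and, for all $\ga\in X^+$,
$$[M':L(\ga)]=[M:L(\si+p\ga)],\qquad [N':L(\ga)]=[N:L(\si+p\ga)].$$
\end{prop}

\begin{proof}
(a) By contravariant duality, $N$ has a filtration with sections $N_i=L(\si_i)\otimes\Delta(\ga_i)^{(1)}$, where $\si_i\in X_1$. Intersecting with $M$ gives sections $M_i\subseteq N_i$. All of these are semisimple over $G_1$. By \ref{S:reps}(iv) we may therefore take
$$M'=\bigoplus_i\Hom_{G_1}(L(\si),M_i)^{(-1)}\subseteq N'=\bigoplus_i\Hom_{G_1}(L(\si),N_i)^{(-1)}\cong\bigoplus_{\si_i=\si}\Delta(\ga_i).$$

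(b) The functor $F=\Hom_{G_1}(Q,-)^{(-1)}$ is exact. It sends $L(\si+p\ga)$ to $L(\ga)$ and kills all other simple modules. Take $M'=F(M)$ and $N'=F(N)$. The module $Q$ is a summand of $\St\otimes Y$, where $Y=T((p-1)\rho+w_0\si)$. Hence $N'$ is a summand of $\Hom_{G_1}(\St,Y^*\otimes N)^{(-1)}$. Now $Y^*\otimes N$ has a Weyl filtration. The exact functor $\Hom_{G_1}(\St,-)^{(-1)}$ sends $\Delta((p-1)\rho+p\ga)$ to $\Delta(\ga)$, and by linkage it kills all other Weyl modules. Thus $N'$ has a Weyl filtration.
\end{proof}

\subsection{The Criterion}

\begin{defn}
An \emph{obstruction} for $G$ consists of weights $\si\in X_1$ and $\om\in X^+$, a module $N$ with a Weyl filtration, and a submodule $M\subseteq N$, such that:
\begin{itemize}
\item[(O1)] $L(\si+p\om)$ occurs once as a composition factor of $M$, and no other $L(\si+p\ga)$ with $\ga\in X^+$ occurs;
\item[(O2)] if $\ga\in X^+$ and $\si+p\ga\leq\eta$ for some weight $\eta$ of $N$, then $L(\om)$ does not embed in $\Delta(\ga)$.
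\end{itemize}
\end{defn}

\begin{theorem}\label{T:criterion}
Let $H$ be the derived group of a Levi subgroup of $G$. If $H$ has an obstruction, then JQ and the TMC both fail for $G$.
\end{theorem}

When $H=G$ this is nearly immediate, since Proposition~\ref{P:extract} turns $M$ into $L(\om)$. The general case only requires an additional truncation.

\begin{proof}
Intersect $M$ with a Weyl filtration of $N$. One of the resulting sections satisfies (O1). We may therefore assume that
$$M\subseteq N=\Delta_H(\bar\eta)=\Delta(\eta)^{[\eta]}$$
for some $\eta\in X^+$. Let $\widetilde M$ be the $G$-submodule of $\Delta(\eta)$ generated by $M$. The subspace $M$ is spanned by weight vectors, and it is fixed by the root subgroups of the positive roots outside $\ZZ J$. So $\widetilde M$ is obtained from $M$ by applying divided powers of negative root vectors outside $\ZZ J$, and $\widetilde M^{[\eta]}=M$. By Section~\ref{S:Levi},
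\begin{equation}\label{E:mult}
[\widetilde M:L(\xi)]=[M:L_H(\bar\xi)]\qquad\text{for }\xi\in X^+\cap(\eta+\ZZ J).
\end{equation}
Let $\la\in\eta-\NN J$ be the weight with $\bar\la=\si+p\om$. It is dominant, because it is dominant on $J$ and lies in $\eta-\NN J$. Write $\la=\la_0+p\la_1$ with $\la_0\in X_1$ and $\la_1\in X^+$, so that $\bar\la_0=\si$ and $\bar\la_1=\om$.

Suppose that JQ or the TMC holds for $G$. Apply Proposition~\ref{P:extract} to $\widetilde M\subseteq\Delta(\eta)$ and the restricted weight $\la_0$, obtaining $M'\subseteq N'$. Every composition factor $L(\ga)$ of $N'$ satisfies $\la_0+p\ga\leq\eta$, that is, $p(\ga-\la_1)\leq\eta-\la\in\NN J$. By Section~\ref{S:Levi}, truncation at $\la_1$ retains exactly those composition factors and Weyl sections with $\ga\in\la_1+\ZZ J$. Hence $(M')^{[\la_1]}\cong L_H(\om)$ by \eqref{E:mult} and (O1), while $(N')^{[\la_1]}$ is filtered by modules $\Delta_H(\bar\ga)$ with $\si+p\bar\ga\leq\bar\eta$. The simple submodule $L_H(\om)$ embeds in one of these sections. This contradicts (O2).
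\end{proof}

\subsection{A Source of Submodules} In all of our obstructions, $N$ is tilting and $M$ is the image of a Weyl module.

\begin{lemma}\label{L:image}
Let $N$ be a tilting module with $(N:\nabla(\la))\neq0$, and let $M$ be the image of a nonzero homomorphism $\Delta(\la)\to N$. Every proper submodule of $M$ is filtered by nonzero submodules of modules $\nabla(\eta)$, where $\eta<\la$, the weight $\eta$ is linked to $\la$, and $(N:\nabla(\eta))\neq0$.
\end{lemma}

\begin{proof}
A nonzero homomorphism exists by \ref{S:reps}(i). Intersect the submodule with a good filtration of $N$. A nonzero section lying in $\nabla(\eta)$ contains $L(\eta)$, which is then a composition factor of $\rad\Delta(\la)$.
\end{proof}

\section{The Basic Counterexamples}

\subsection{Summary of Results} This section proves the following theorem.

\begin{theorem}\label{T:basic}
The group $G$ has an obstruction in each of the following cases:
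\begin{itemize}
\item[(a)] $\Phi=\mathrm{G}_2$ or $\mathrm{B}_3$, and $p=2$;
\item[(b)] $\Phi=\mathrm{D}_4$ and $p=2$;
\item[(c)] $\Phi=\mathrm{C}_p$ and $p$ is odd.
\end{itemize}
\end{theorem}

In every case $\om$ is the highest short root. It is also a fundamental weight, and we let $\al$ be the corresponding simple root. Once $\si$ has been chosen, we put
$$\la=\si+p\om,\qquad \mu=\la-\al.$$

We write $e_\be$ and $h_\be$ for the Chevalley basis of $\fg=\operatorname{Lie}G$, and $h_i=h_{\al_i}$. Since $G$ is simply connected, $\fg$ is the Weyl module of the highest root, and every $h_\be$ is nonzero. In all four cases $\Delta(\om)$ is not simple:
\begin{itemize}
\item For $\mathrm{G}_2$ and $\mathrm{B}_3$ it is the $7$-dimensional module. The simple module $L(\om)$ has dimension $6$ and has no zero weight.
\item For $\mathrm{D}_4$ it is $\fg$, which has a nonzero centre.
\item For $\mathrm{C}_p$ it is the kernel of the contraction $\Lambda^2V\to k$, where $V$ is the natural module. This kernel contains the invariant bivector, whose contraction is $\pm p=0$.
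\end{itemize}
Consequently, if $L(\om)$ embeds in $\Delta(\ga)$, then $\ga>\om$.

\subsection{Characteristic Two}\label{S:two} Let $p=2$. We choose $\si$ as in the following table, so that $\mu=\rho-\om$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Phi$ & $\om$ & $\si$ & $\mu$ & $2\om-\al$\\
\hline\hline
$\mathrm{G}_2$ & $\om_1$ & $0$ & $\om_2$ & $\om_2$\\
\hline
$\mathrm{B}_3$ & $\om_1$ & $\om_3$ & $\om_2+\om_3$ & $\om_2$\\
\hline
$\mathrm{D}_4$ & $\om_2$ & $0$ & $\om_1+\om_3+\om_4$ & $\om_1+\om_3+\om_4$\\
\hline
\end{tabular}
\end{center}
\medskip

Let $N=\St\otimes T(\om)$. The weights $\be$ of $T(\om)$ are the short roots and $0$, and they all satisfy $\langle\rho+\be,\al_i^\vee\rangle\geq-1$. By \ref{S:reps}(ii), the sections in a good filtration of $N$ are the $\nabla(\rho+\be)$ with $\rho+\be$ dominant. The weight $\la=\rho+(\al-\om)$ is among these. Since $\be\geq-\om$, the only one below $\la$ is $\mu$. Let $M$ be the image of a nonzero homomorphism $\pi\colon\Delta(\la)\to N$. Lemma~\ref{L:image} gives:
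\begin{equation}\label{E:radM}
\text{every proper submodule of $M$ is filtered by submodules of $\nabla(\mu)$.}
\end{equation}
The weight $\mu$ is restricted and differs from $\si$. So (O1) will follow if $\rad M$ has no composition factors other than $L(\mu)$.

The highest weight of $N$ is $\rho+\om=\si+4\om-\al$. Suppose that $\ga$ violates (O2). Then $\ga>\om$, so $2\om-\ga$ lies in the root lattice, and $2(2\om-\ga)\geq\al$. Therefore
\begin{equation}\label{E:bound}
\om<\ga\leq2\om-\al.
\end{equation}

\subsection{$\Phi=\mathrm{G}_2$ or $\mathrm{B}_3$, and $p=2$} In these cases $\nabla(\mu)$ is simple. For $\mathrm{G}_2$, this is the simplicity of the adjoint module. For $\mathrm{B}_3$, Steinberg's tensor product theorem for long and short roots \cite[Theorem 11.1]{St63} gives $L(\om_2+\om_3)\cong L(\om_2)\otimes L(\om_3)$. Here $L(\om_3)$ is the spin module, and $L(\om_2)$ is the $14$-dimensional summand of $\Lambda^2k^6$, pulled back along $\mathrm{Spin}_7\to\mathrm{Sp}_6$. So $\dim L(\mu)=14\cdot 8=112$, which equals $\dim\nabla(\mu)$ by Weyl's formula. Thus (O1) follows from \eqref{E:radM}.

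The only dominant weight satisfying \eqref{E:bound} is $\om_2$, and $\Delta(\om_2)=\fg$. A submodule of $\fg$ with weight $\om$ contains $e_\om$, and hence $h_\om$. Since $L(\om)$ has no zero weight, it does not embed in $\fg$. This proves (O2), and Theorem~\ref{T:basic}(a).

\subsection{$\Phi=\mathrm{D}_4$ and $p=2$} Here $\la=2\om$ and $\Delta(\om)=\fg$. The centre $\fz$ of $\fg$ has basis $h_1+h_4$, $h_3+h_4$. A proper submodule of $\fg$ has only the weight $0$ and is therefore central, so $L(\om)=\fg/\fz$.

\subsubsection{Condition {\rm (O1)}} We realize $\Delta(2\om)$ as the submodule of $\fg\otimes\fg$ generated by $v=e_\om\otimes e_\om$. By \eqref{E:radM},
\begin{equation}\label{E:kill}
\text{$\pi$ kills every submodule of $\Delta(2\om)$ that does not have the weight $\mu$.}
\end{equation}
Let $C$ be the submodule generated by $e_{-\al}v$. This is a highest weight vector of weight $\mu$, because $e_\al e_{-\al}v=2v=0$. By \eqref{E:kill}, $\pi(C)$ is $L(\mu)$ or zero. It remains to show that $M/\pi(C)$ is simple.

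Modulo $C$, the vector $v$ is killed by all the $e_{\pm\al_i}$, and these generate $\fg$. The $G_1$-invariants form a $G$-submodule, so $G_1$ acts trivially on $\Delta(2\om)/C$. Hence there is a surjection
$$\theta\colon\fg^{(1)}\to\Delta(2\om)/C$$
with $\theta(e_\om)=v+C$. By $W$-conjugacy, $\theta(e_\be)=e_\be\otimes e_\be+C$ for every root $\be$. Applying the second divided power of $e_{-\be}$ gives $\theta(h_\be)=z_\be+C$, where
$$z_\be=e_\be\otimes e_{-\be}+h_\be\otimes h_\be+e_{-\be}\otimes e_\be\in\Delta(2\om).$$
Let $\mathcal B$ consist of the six roots $\ep_1\pm\ep_j$ with $2\leq j\leq4$, and put $u=\sum_{\be\in\mathcal B}z_\be$. These roots add up to $6\al_1+6\al_2+3\al_3+3\al_4$, so $\theta(h_3+h_4)=u+C$.

We claim that $\pi(u)=0$. Let $\kappa$ be the invariant form on $\fg$ with $\kappa(e_\be,e_{-\be})=1$ and $\kappa(h_\be,h)=\be(h)$. Its radical is $\fz$. It induces a homomorphism $\fg\otimes\fg\to(\fg\otimes\fg)^*$ with kernel $\fz\otimes\fg+\fg\otimes\fz$. Let $b$ be the image of $u$, a bilinear form of weight $0$. On the Cartan subalgebra,
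$$b(h,h')=\sum_{\be\in\mathcal B}\be(h)\be(h')=0,$$
because $\ep_1+\ep_j$ and $\ep_1-\ep_j$ are congruent modulo $2X$. Also, $b(e_\be,e_{-\be})$ is $1$ if $\pm\be\in\mathcal B$ and is $0$ otherwise, so it equals $\om_1(h_\be)$. Extending $\om_1$ by zero on the root spaces, we get
$$b(x,y)=\om_1([x,y])\qquad\text{for all }x,y\in\fg.$$
Thus $b$ lies in the image of the transposed bracket $\fg^*\to(\fg\otimes\fg)^*$. All weights of $\fg^*$ and of $\fz\otimes\fg+\fg\otimes\fz$ lie in $\Phi\cup\{0\}$, so the same is true of the submodule generated by $u$. The claim follows from \eqref{E:kill}.

By triality, $\theta(h_1+h_4)$ also has a representative that generates a submodule without the weight $\mu$. So the surjection $\fg^{(1)}\to M/\pi(C)$ kills $\fz^{(1)}$, and $M/\pi(C)\cong L(\om)^{(1)}$. This proves (O1).

\subsubsection{Condition {\rm (O2)}} The dominant weights satisfying \eqref{E:bound} are $\mu$ and the $2\om_i$ with $i\in\{1,3,4\}$. For these $i$, let $V_i=L(\om_i)$ be the corresponding $8$-dimensional module, which is self-dual and tilting. Put $P=V_1\otimes V_3\otimes V_4$. By \ref{S:reps}(ii),
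$$\ch P=\chi(\mu)+\chi(2\om_1)+\chi(2\om_3)+\chi(2\om_4)+2\chi(\om)+\chi(0).$$
So $P$ has an invariant vector $t\neq0$, and $\dim\Hom_G(\fg,P)=2$. The vector $t$ embeds each $V_i$ in the tensor product of the other two. Hence $\Delta(2\om_i)\subseteq V_i\otimes V_i\subseteq P$, and also $\Delta(\mu)\subseteq P$. It therefore suffices to show that $\Hom_G(\fg/\fz,P)=0$.

Define homomorphisms $\phi_1,\phi_3\colon\fg\to P$ by
$$\phi_1(x)=(x\otimes1\otimes1)t,\qquad\phi_3(x)=(1\otimes x\otimes1)t.$$
An element $h\in\fz$ acts on $V_i$ by the scalar $\om_i(h)$, so $\phi_i(h)=\om_i(h)t$. The functionals $\om_1$ and $\om_3$ are linearly independent on $\fz$. Thus $\phi_1$ and $\phi_3$ form a basis of $\Hom_G(\fg,P)$, and no nonzero combination of them kills $\fz$. This proves (O2), and Theorem~\ref{T:basic}(b).

\subsection{$\Phi=\mathrm{C}_p$ and $p$ odd} We write weights in the basis $\ep_1,\dots,\ep_p$ and put $|\eta|=\sum_i\eta_i$. Thus $\om=\ep_1+\ep_2$ and $\al=\ep_2-\ep_3$. If $\xi\leq\eta$, then $\xi_1\leq\eta_1$, and $|\eta|-|\xi|$ is even and nonnegative.

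Let $c_1<c_2<\cdots$ be the positive integers congruent to $\pm(p-1)/2$ modulo $p$. Then $c_{j+2}=c_j+p$ for all $j$, and $c_{j+1}=c_j+1$ for odd $j$. Define $\si\in X_1$ by the first of the following equations; the other two are consequences.
\begin{align*}
\si+\rho&=(c_p,c_{p-1},\dots,c_1),\\
\la+\rho&=(c_{p+2},c_{p+1},c_{p-2},\dots,c_1),\\
\mu+\rho&=(c_{p+2},c_p,c_{p-1},c_{p-3},\dots,c_1).
\end{align*}
The three weights are linked, since $\om$ is a root and $\mu=s_{\al,p}\cdot\la$. Let $\Lambda$ be the set of dominant weights $\eta<\la$ that are linked to $\la$ and different from $\si$. For example, when $p=3$ the three tuples above are $(4,2,1)$, $(7,5,1)$ and $(7,4,2)$, and $\Lambda+\rho=\{(5,4,2),(7,4,2)\}$.

\begin{lemma}\label{L:isolated}
If $\eta\in\Lambda$, then $|\eta|\geq|\si|+4$ and $[\nabla(\eta):L(\si)]=0$.
\end{lemma}

\begin{proof}
The entries of $\eta+\rho$ are distinct members of $\{c_1,\dots,c_{p+2}\}$. They cannot include both $c_{p+1}$ and $c_{p+2}$, since $\eta\neq\la$ and $|\eta|\leq|\la|$. So they are obtained from the entries of $\si+\rho$ by removing one entry $b$ and inserting a new first entry $a\in\{c_{p+1},c_{p+2}\}$. The number $|\eta|-|\si|=a-b$ is either $1$ or at least $p$. It is also even, so it is at least $4$.

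Jantzen's sum for $\eta$ is a combination of $\chi(\si)$ and of characters $\chi(\eta')$ with $\eta'\in\Lambda$ and $\eta'<\eta$. By induction, it suffices to show that the coefficient of $\chi(\si)$ is zero. A pair $(\be,mp)$ contributes to this coefficient precisely when $s_{\be,mp}\cdot\eta+\rho$ is a signed permutation of $\si+\rho$. The entry $a$ must then change, so $\be$ is $2\ep_1$ or $\ep_1\pm\ep_j$.
\begin{itemize}
\item Let $\be=2\ep_1$, and put $x=a-mp$. Then $a$ is replaced by $a-2x$. The pair contributes when $a-2x=\pm b$.
\item Let $\be=\ep_1-\ep_j$, and let $x$ be the $j$th entry. Then $(a,x)$ is replaced by $(x+mp,a-mp)$. Both new entries exceed $x$, so the entry $x$ is lost and the pair does not contribute.
\item Let $\be=\ep_1+\ep_j$, and let $x$ be the $j$th entry. Then $(a,x)$ is replaced by $(mp-x,mp-a)$, and the absolute values of these entries must be $b$ and $x$ in some order. Since $p\nmid 2x$, we have $|mp-x|\neq x$. Since $mp<a+x$, it follows that $mp=a-x$. The new entries are then $(a-2x,-x)$, and the pair contributes when $a-2x=\pm b$.
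\end{itemize}
So every contribution arises from an integer $x$ with
$$0<x<a,\qquad x\equiv a\pmod p,\qquad a-2x=\pm b.$$
Such an $x$ is at most $a-p\leq c_p$, so it is one of $c_1,\dots,c_p$. It is not $b$, for that would give $a=b$ or $a=3b$, whereas $a>b$ and $p\nmid 2b$. Hence $x$ is an entry of $\eta+\rho$, and it gives exactly one contribution of the first kind and one of the third kind. These have the same value $mp=a-x$, and their tuples differ by a single change of sign. They cancel by \ref{S:reps}(ii).
\end{proof}

The composition factors of $T(\mu)$ have highest weights in $\Lambda\cup\{\si\}$. By the lemma and \ref{S:reps}(iii), $L(\si)$ has no extensions with any $L(\eta)$ for $\eta\in\Lambda$. As $T(\mu)$ is indecomposable, it does not have $L(\si)$ as a composition factor. Its sections $\nabla(\eta)$ therefore all satisfy $|\eta|\geq|\si|+4$. Put
$$N=T(\mu)\otimes V\otimes V.$$
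By \ref{S:reps}(ii), the sections of $\nabla(\eta)\otimes V$ are the $\nabla(\eta\pm\ep_i)$ with $\eta\pm\ep_i$ dominant. Hence $(N:\nabla(\si))=0$. On the other hand, $(N:\nabla(\la))\neq0$, because $\mu+\ep_2$ is dominant and $\la=\mu+\ep_2-\ep_3$.

Let $M\subseteq N$ be a nonzero image of $\Delta(\la)$. By Lemmas~\ref{L:image} and~\ref{L:isolated}, $L(\si)$ is not a composition factor of $M$. If $\ga\in X^+$ and $\si+p\ga\leq\la$, then $\ga_1\leq1$ and $|\ga|\in\{0,2\}$, so $\ga$ is $0$ or $\om$. This proves (O1).

The highest weight of $N$ is $\mu+2\ep_1=\si+(p+2,p-1,1,0,\dots,0)$. If $\si+p\ga$ lies below it, then $\ga_1\leq1$ and $|\ga|\leq2$. No dominant weight $\ga>\om$ satisfies these inequalities. This proves (O2), and Theorem~\ref{T:basic}(c).

\section{Proof of the Main Theorem}

\subsection{Proof} Each root system in Theorem~\ref{T:main} has a Levi subsystem covered by Theorem~\ref{T:basic}:
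\begin{itemize}
\item for $p=2$, use $\mathrm{B}_3$ in $\mathrm{B}_n$ and $\mathrm{F}_4$, use $\mathrm{D}_4$ in $\mathrm{D}_n$ and $\mathrm{E}_n$, and use $\mathrm{G}_2$ itself;
\item for odd $p$, use $\mathrm{C}_p$ in $\mathrm{C}_n$ when $n\geq p$, and use $\mathrm{C}_3$ in $\mathrm{F}_4$ when $p=3$.
\end{itemize}
By Theorem~\ref{T:criterion}, JQ and the TMC fail in all of these cases. The list includes every irreducible root system other than $\mathrm{A}_n$ and $\mathrm{B}_2$. \qed

\subsection{Remarks about the Proof} When $H=G$, the proof of Theorem~\ref{T:criterion} uses the TMC only for the weight $\si$. So in each case of Theorem~\ref{T:basic}, the module $T(2(p-1)\rho-\si)$ does not restrict to $\widehat{Q}_1(\si)$. For $\mathrm{G}_2$, $\mathrm{D}_4$, $\mathrm{B}_3$ and $\mathrm{C}_3$ these modules are $T(2\rho)$, $T(2\rho)$, $T(2\rho-\om_3)$ and $T(4\rho-\om_1)$. All four occur in \cite{BNPS20} or \cite{BNPS24a}. Beyond its main theorem, \cite[Section 5.2]{BNPS24a} lists further individual weights at which the TMC fails; we have not reproved that list.

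In type $\mathrm{D}_4$, the extension of $L(\om)^{(1)}$ by $L(\mu)$ is known from the computation of $\Ext^1_{G_1}(k,L(\mu))$ in \cite{DS96}, which is the input used in \cite{BNPS24a}. The vector $u$ takes the place of that computation.

\section{Further Questions}

\subsection{} It is conjectured in \cite{BNPS26} that the TMC holds whenever $p\geq h$. The groups of type $\mathrm{C}_p$ have $h=2p$, so the bound cannot be lowered to $p\geq h/2$, even for large primes.

\begin{quest}
Is there a group with an obstruction for which $p\geq h$?
\end{quest}

\subsection{} An obstruction refutes JQ and the TMC simultaneously. A converse would show that the two statements are equivalent for $r=1$.

\begin{quest}
If JQ or the TMC fails for $G$, must the derived group of some Levi subgroup of $G$ have an obstruction?
\end{quest}

\end{document}
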